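\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sn}{sn}
\def\O{\Omega}
\def\B{\mathbf B}
\def\N{\mathbf N}
\def\Sp{\mathbb S}

\begin{document}
\title[Arbitrary domains in warped product spaces]{The isoperimetric problem for arbitrary domains in warped product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guan, Li and Wang proved a sharp isoperimetric inequality for graphical hypersurfaces in warped product spaces satisfying $0\le(\phi')^2-\phi\phi''\le K$. We remove both the graphical assumption and the lower bound whenever $\phi$ is monotone, or first decreases and then increases, and we describe the equality case. As an application, on a rotationally symmetric manifold with nondecreasing warping function, the centered balls are all isoperimetric if and only if the centered spheres are all stable.
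\end{abstract}
\maketitle

\section{Introduction}
Fix a closed connected Riemannian manifold $(\B^n,\tilde g)$ with $n\ge2$, and give $\N^{n+1}=[r_0,\bar r]\times\B$ the metric
\begin{equation}\label{metric}
\bar g=dr^2+\phi^2(r)\tilde g .
\end{equation}
Here $\phi$ is smooth on $[r_0,\bar r]$ and positive on $(r_0,\bar r]$. We allow $\phi(r_0)=0$, in which case the inner end collapses to a point. Write $S(r)=\{r\}\times\B$ and $B(r)=[r_0,r]\times\B$, and define $\xi$ by
\[
\Area(S(r))=\xi(\Vol(B(r))).
\]
Extending the flow method of \cite{GL}, Guan, Li and Wang \cite[Theorem 1.2]{GLW} proved that $\Area(M)\ge\xi(\Vol(\O))$ when $\O$ lies between $S(r_0)$ and a graph $M$ over $\B$. They assume that, for a constant $K>0$,
\begin{equation}\label{cond}
\widetilde{Ric}\ge(n-1)K\tilde g,\qquad (\phi')^2-\phi\phi''\le K\ \text{ on }[r_0,\bar r],
\end{equation}
and also that
\begin{equation}\label{lower}
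(\phi')^2-\phi\phi''\ge0\ \text{ on }[r_0,\bar r].
\end{equation}
Over a round base, the upper bound in \eqref{cond} is the stability of the level sets of $r$. The bound \eqref{lower} and the graphical assumption are requirements of the flow. In this article we dispense with both.

For a measurable set $\O\subset\N$, extend $\phi$ slightly past the endpoints at which it is positive, and let $P(\O)$ be the perimeter of $\O\cup\{r<r_0\}$ in the extended manifold. By the boundary of $\O$ we mean the support of this perimeter measure. If $\O$ is bounded by $S(r_0)$ and a closed hypersurface $M$, of any topology and with any number of components, then $P(\O)=\Area(M)$. If $\phi(r_0)=0$, then $P$ is the usual perimeter.

Our main results are the following.

\begin{theo}\label{main}
Assume \eqref{cond}. Suppose that, for some $c\in[r_0,\bar r]$,
\begin{equation}\label{valley}
\phi\text{ is nonincreasing on }[r_0,c]\text{ and nondecreasing on }[c,\bar r].
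\end{equation}
(This includes every monotone $\phi$.) Then every measurable $\O\subset\N$ satisfies
\begin{equation}\label{iso}
P(\O)\ge\xi(\Vol(\O)).
\end{equation}
If equality holds, then, up to a null set, one of the following occurs:
\begin{enumerate}
\item[(a)] $\O=B(r_1)$ for some $r_1$;
\item[(b)] $(\B,\tilde g)$ is the round sphere of curvature $K$, and the boundary of $\O$ is a geodesic sphere in a slab $[r_-,r_+]\times\B$, $r_-<r_+$, on which $(\phi')^2-\phi\phi''\equiv K$.
\end{enumerate}
\end{theo}

A slab as in (b) is isometric to a spherical shell in a space form, and ``geodesic sphere'' refers to that space form. Such a sphere does give equality if it encloses the inner boundary of the shell, since moving it to the centered position changes neither area nor volume.

For manifolds with a pole we obtain a characterization.

\begin{theo}\label{main2}
Let $dr^2+\phi^2(r)g_{\Sp^n}$, $0\le r<\infty$, be a smooth metric on $\mathbb R^{n+1}$ with $n\ge2$ and $\phi'\ge0$. The following are equivalent.
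\begin{enumerate}
\item Every centered ball has least perimeter among bounded sets of its volume.
\item Every centered sphere is stable under volume preserving variations.
\item $(\phi')^2-\phi\phi''\le1$.
\item The tangential curvature $(1-(\phi')^2)/\phi^2$ is nonincreasing.
\end{enumerate}
If the tangential curvature is strictly decreasing, the centered balls are the only bounded minimizers.
\end{theo}

\begin{rema}\label{rem}
\begin{enumerate}
\item[(i)] Over the round sphere of curvature $K$, the upper bound in \eqref{cond} is necessary for \eqref{iso}; see \cite{LW} and Section \ref{conditions}.
\item[(ii)] Condition \eqref{valley} cannot be dropped. Section \ref{conditions} gives a function $\phi$ with one interior maximum which satisfies both \eqref{cond} and \eqref{lower}, but for which \eqref{iso} fails for a non-graphical domain.
\item[(iii)] Under \eqref{lower}, $\phi$ is either monotone or has a single hump. Theorem \ref{main} contains \cite[Theorem 1.2]{GLW} in the first case. In the second case we do not recover their inequality for graphs, and we do not know whether \eqref{lower} is needed for it.
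\end{enumerate}
\end{rema}

Later developments of the flow method retain a star-shapedness assumption \cite{LP,FR}. Without \eqref{lower}, V\'etois \cite{V} proved convergence of the flow for graphs over $\Sp^n$ with a small modulus of continuity, and he found gradient blow-up when $n=1$. For arbitrary domains, \eqref{iso} was known under more restrictive conditions on $\phi$. The comparison theorem of Bray and Morgan \cite{BM} applies over a round base when, for instance, $\phi''\ge0$ and $0\le\phi'\le1$; see \cite{CGGK} for further black hole metrics. Howe \cite{H} treats the case $(\phi')^2-\phi\phi''\le0$, and Morgan and Ritor\'e \cite{MR} treat cones. Brendle \cite{Br} classifies constant mean curvature hypersurfaces in substatic warped products.

Theorem \ref{main2} is a higher dimensional counterpart of results on surfaces of revolution \cite{BC,MHH,Ri}. It is also a Riemannian analogue of the log-convex density theorem of Chambers \cite{C}. For Cartan--Hadamard metrics, Banerjee \cite{Ba} recently showed that (1) implies (3) and (4). To our knowledge the converse is new.

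We use no flow. After a symmetrization, we replace the region inside a given level set by a ball in the space form that matches $\phi$ to first order there. The bound \eqref{cond} ensures that this does not increase perimeter and does not decrease the volume measured relative to the level set. It also ensures that the new manifold has sectional curvature at most the curvature $\kappa$ of the inserted ball. We then compare the new manifold with the space form. Matching a model along one level set is an idea of Bray and Morgan \cite{BM}, whose models are cones. The last step follows the strategy of Kleiner \cite{K}, in which a mean curvature estimate for a minimizer yields an isoperimetric inequality.

For smooth metrics and $\kappa\le0$, the inequality in this last step is a case of the generalized Cartan--Hadamard conjecture, for which proofs have recently appeared in \cite{OA,ADNR}; see also \cite{CGW}. We also need $\kappa>0$, which occurs whenever $(\phi')^2<K$ on the level set, and we need it beyond the small volumes treated in \cite{MJ}. Our proof covers all $\kappa$ and does not use these works.

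Section \ref{symm} contains the symmetrization and a comparison of warping functions. Section \ref{rev} proves an area estimate for hypersurfaces of revolution, which Section \ref{comp} turns into an isoperimetric comparison. The main theorems are proved in Section \ref{proofs}. Section \ref{conditions} examines the hypotheses and gives examples.

\section{Symmetrization and the model warping function}\label{symm}
Replacing $(\tilde g,\phi)$ by $(K\tilde g,\phi/\sqrt K)$, we assume until Section \ref{conditions} that $K=1$. Let $\omega_n=|\Sp^n|$, and let $\theta\in[0,\pi]$ be the distance from a fixed point of $\Sp^n$. For $m\in[0,1]$ define $\vartheta(m)$ and $I(m)$ by
\[
\omega_nm=\omega_{n-1}\int_0^{\vartheta(m)}\sin^{n-1}\theta\,d\theta,\qquad
\omega_nI(m)=\omega_{n-1}\sin^{n-1}\vartheta(m).
\]
The L\'evy--Gromov inequality \cite{G,BBG} states that every $G\subset\B$ of finite perimeter satisfies
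\begin{equation}\label{LG}
\Per_{\B}(G)\ge|\B|\,I(|G|/|\B|).
\end{equation}
Moreover, equality for a set with $0<|G|<|\B|$ forces $\B$ to be the unit sphere.

Let $f$ be a positive continuous function on an open interval $J$. For $m\in BV_{loc}(J;[0,1])$, with derivative $Dm=m'\,dr+D^sm$, define a measure on $J$ by
\begin{equation}\label{Pf}
\mathcal P_f[m]=\sqrt{f^{2n}(m')^2+f^{2n-2}I(m)^2}\,dr+f^n|D^sm|.
\end{equation}
It is nondecreasing in $f$. We call
\[
E_m=\{\theta<\vartheta(m(r))\}\subset J\times\Sp^n
\]
the \emph{cap set} of $m$. The next lemma is a form of the symmetrization in \cite{MHH2}; we include a proof.

\begin{lemm}\label{sym}
Give $J\times\B$ and $J\times\Sp^n$ the warped metrics with warping function $f$.
\begin{enumerate}
\item[(i)] Let $E\subset J\times\B$ have finite perimeter, with cross-sections $E^r\subset\B$, and put $m(r)=|E^r|/|\B|$. Then $m\in BV_{loc}(J)$, and for Borel sets $U\subset J$,
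\[
\Per(E;U\times\B)\ge|\B|\,\mathcal P_f[m](U).
\]
If equality holds for $U=J$, and $0<m<1$ on a set of positive measure, then $\B$ is the unit sphere.
\item[(ii)] For every $m\in BV_{loc}(J;[0,1])$, we have $\Per(E_m;U\times\Sp^n)=\omega_n\mathcal P_f[m](U)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Write the distributional gradient of $\chi_E$ in the product metric as $(\nu_r,\nu_{\B})\gamma$, where $\gamma$ is a positive measure and $\nu_r^2+|\nu_{\B}|^2=1$. Then
\[
\Per(E;U\times\B)=\int_{U\times\B}\sqrt{f^{2n}\nu_r^2+f^{2n-2}|\nu_{\B}|^2}\,d\gamma .
\]
The projection to $J$ pushes $\nu_r\gamma$ forward to $|\B|Dm$. By slicing \cite{AFP}, it pushes $|\nu_{\B}|\gamma$ forward to $\Per_{\B}(E^r)\,dr$. Pushing forward does not increase the total variation of a vector measure, so
\begin{align*}
\Per(E;U\times\B)\ge{}&\int_U\sqrt{f^{2n}|\B|^2(m')^2+f^{2n-2}\Per_{\B}(E^r)^2}\,dr\\
&+|\B|\int_Uf^n\,d|D^sm|.
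\end{align*}
Now apply \eqref{LG}. Equality for $U=J$ requires equality in \eqref{LG} for almost every $r$.

(ii) Suppose first that $m$ is smooth and $0<m<1$. The area element of $\partial E_m$ is then
\[
\omega_{n-1}(f\sin\vartheta)^{n-1}\sqrt{1+f^2(d\vartheta/dr)^2}\,dr=\omega_n\mathcal P_f[m].
\]
In general, take an interval $U\Subset J$ whose endpoints are not atoms of $Dm$. Put $m_\epsilon=\epsilon+(1-2\epsilon)\,m*\rho_\epsilon$, where $\rho_\epsilon$ is a mollifier. Then $E_{m_\epsilon}\to E_m$ in $L^1$ over $U$, and $I(m_\epsilon)-I(m)*\rho_\epsilon\to0$ in $L^1(U)$. Jensen's inequality and the continuity of $f$ give
\[
\limsup_{\epsilon\to0}\mathcal P_f[m_\epsilon](U)\le\mathcal P_f[m](U).
\]
Lower semicontinuity of perimeter now gives ``$\le$'' in (ii) on such intervals, hence for all Borel sets. Part (i) gives ``$\ge$''.
\end{proof}

Let $\sn_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$. Fix $r_1\in(r_0,\bar r)$ with $\phi'(r_1)\ge0$, and put
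\begin{equation}\label{kappa}
\kappa=\frac{1-\phi'(r_1)^2}{\phi(r_1)^2}.
\end{equation}
Let $\sigma$ be the solution of $\sigma''+\kappa\sigma=0$ which has the same value and derivative as $\phi$ at $r_1$. It satisfies $(\sigma')^2+\kappa\sigma^2=1$. Hence
\begin{equation}\label{sigma}
\sigma(r)=\sn_\kappa(r-a)\ \text{ for some }a<r_1,\qquad\sigma'\ge0\text{ on }[a,r_1].
\end{equation}

\begin{lemm}\label{model}
Suppose $(\phi')^2-\phi\phi''\le1$ on $[r_0,\bar r]$.
\begin{enumerate}
\item[(i)] We have $\sigma\le\phi$ on $[\max(a,r_0),r_1]$. In particular, $a\ge r_0$ if $\phi(r_0)=0$.
\item[(ii)] If $\phi'\ge0$ on $[r_1,\bar r]$, then on this interval
\[
-\frac{\phi''}{\phi}\le\frac{1-(\phi')^2}{\phi^2}\le\kappa .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
We have $(\log\phi)''\ge-\phi^{-2}$ and $(\log\sigma)''=-\sigma^{-2}$. So on $(\max(a,r_0),r_1]$ the function $w=\log(\phi/\sigma)$ satisfies
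\[
w''\ge\sigma^{-2}-\phi^{-2}=qw,\qquad w(r_1)=w'(r_1)=0,
\]
with $q$ continuous and positive. Its negative part therefore obeys
\[
w_-(r)\le\int_r^{r_1}(t-r)q(t)w_-(t)\,dt,
\]
and it vanishes by Gronwall's inequality. This proves (i).

The first inequality in (ii) is the hypothesis. The second follows from
\begin{equation}\label{kprime}
\Big(\frac{1-(\phi')^2}{\phi^2}\Big)'=-\frac{2\phi'}{\phi^3}\big(1-(\phi')^2+\phi\phi''\big).\qedhere
\end{equation}
\end{proof}

\section{Hypersurfaces of revolution and an area estimate}\label{rev}
In this section and the next, $\kappa$ is any real number, and $X$ is $\mathbb R^{n+1}$ with the metric $dr^2+f^2(r)g_{\Sp^n}$, $r\ge a$. We assume that the metric is smooth near the pole $r=a$, that $f$ is $C^1$ and piecewise smooth, and that
\begin{equation}\label{X}
f'\ge0,\qquad \ell:=-\frac{f''}{f}\le\kappa,\qquad k:=\frac{1-(f')^2}{f^2}\le\kappa .
\end{equation}
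The group $O(n)$ acts on $X$ preserving $r$ and $\theta$. Its fixed point set is the \emph{axis} $\{f\sin\theta=0\}$. The mean curvature $H$ is the sum of the principal curvatures with respect to the outward normal.

\begin{lemm}\label{area}
Let $\Sigma\subset X$ be a closed connected embedded $C^2$ hypersurface which is $O(n)$-invariant and meets the axis. Suppose $|H|\le H_0$ on $\Sigma$. Then $\mu:=\kappa+H_0^2/n^2$ is positive, and
\[
\Area(\Sigma)\ge\omega_n\mu^{-n/2}.
\]
If equality holds, then $\Sigma$ is totally umbilical. If in addition $r(\Sigma)=[r_-,r_+]$ with $r_-<r_+$, then $(f')^2+\kappa f^2=1$ and $f''+\kappa f=0$ on this interval.
\end{lemm}

\begin{proof}
The quotient $X/O(n)$ has the metric $dr^2+f^2d\theta^2$, and the orbits are round $(n-1)$-spheres of radius $R=f\sin\theta$. A direct computation in the quotient gives
\begin{equation}\label{R}
|\nabla R|^2=1-kR^2,\qquad \nabla^2R=-R\,(\ell\,dr^2+k\,f^2d\theta^2).
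\end{equation}
At a point of $\Sigma$ on the axis, the tangent plane is $O(n)$-invariant, hence orthogonal to the axis. Thus $\Sigma$ is generated by a unit speed arc, parametrized by $s\in[0,L]$, which meets the axis only at its endpoints and does so orthogonally. In particular
\[
R(0)=R(L)=0,\qquad R_s(0)=1,\qquad R_s(L)=-1 .
\]

Let $\nu$ be the unit normal. The principal curvatures of $\Sigma$ are the curvature $\lambda_1$ of the arc, and $\lambda_2=\nu(R)/R$ with multiplicity $n-1$. Put
\[
\alpha=k+\lambda_2^2,\qquad\beta=\ell r_s^2+k(1-r_s^2)+\lambda_1\lambda_2 .
\]
The function $R_s$ is Lipschitz, and \eqref{R} gives
\begin{equation}\label{Rs}
1-R_s^2=\alpha R^2,\qquad R_{ss}=-\beta R\quad\text{a.e.}
\end{equation}
The jumps of $f''$ cause no difficulty, because $r_s=0$ almost everywhere on the set of $s$ where $r(s)$ is a jump point.

Clearly $\alpha\ge k$; we claim that also $\alpha\ge0$. Since $\alpha=(1-R_s^2)/R^2$, this is automatic when $k\ge0$, but it may fail when $k<0$. We therefore work with $\alpha_+=\max(\alpha,0)$ and only use the set
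\[
W=\{s\in(0,L):\ |R_s|<1\}=\{\alpha>0\}.
\]
Using \eqref{X} and $\lambda_1=H-(n-1)\lambda_2$, we find
\begin{equation}\label{scal}
\begin{aligned}
(n-2)\alpha+2\beta&\le n\kappa+(n-2)\lambda_2^2+2\lambda_1\lambda_2\\
&=n\kappa+\frac{H^2}{n}-n\Big(\lambda_2-\frac Hn\Big)^2\le n\mu .
\end{aligned}
\end{equation}
At points of $W$ where $\beta>0$, the arithmetic-geometric mean inequality gives $\mu>0$ and $\alpha^{(n-2)/2}\beta\le\mu^{n/2}$. Thus $\alpha^{(n-2)/2}\beta\le\mu_+^{n/2}$ almost everywhere on $W$.

Define the Lipschitz function
\[
\Phi(x)=\int_0^x\chi_{(-1,1)}(y)\,(1-y^2)^{(n-2)/2}\,dy .
\]
By \eqref{Rs}, the derivative of $-\Phi(R_s)$ equals $\alpha^{(n-2)/2}\beta R^{n-1}$ almost everywhere on $W$, and it vanishes almost everywhere off $W$. Hence
\begin{align*}
\omega_n&=\omega_{n-1}\big(\Phi(1)-\Phi(-1)\big)=\omega_{n-1}\int_W\alpha^{(n-2)/2}\beta R^{n-1}\,ds\\
&\le\mu_+^{n/2}\,\omega_{n-1}\int_0^LR^{n-1}\,ds=\mu_+^{n/2}\Area(\Sigma).
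\end{align*}
This proves the estimate.

If equality holds, then $W$ has full measure and $\alpha^{(n-2)/2}\beta=\mu^{n/2}$ almost everywhere. By \eqref{scal} and the equality case of the mean inequality, $\beta=\mu$ almost everywhere. Then \eqref{Rs} gives $R=\sn_\mu(s)$ and $\alpha=\mu$, so \eqref{scal} is an equality throughout. It follows that $\lambda_1=\lambda_2=H/n$ and $|H|=H_0$. Consequently $k=\kappa$ along the arc, and $(\ell-\kappa)r_s^2=0$ almost everywhere. By the area formula for $s\mapsto r(s)$, we get $\ell=\kappa$ almost everywhere on $[r_-,r_+]$.
\end{proof}

\section{Comparison with a space form}\label{comp}
Define $\Theta=\Theta_\kappa$ on $[0,\infty)$ by
\[
\Theta\Big(\omega_n\int_0^t\sn_\kappa^n\Big)=\omega_n\sn_\kappa^n(t).
\]
Here $0\le t<\infty$ if $\kappa\le0$. If $\kappa>0$, we take $0\le t\le\pi/(2\sqrt\kappa)$ and extend $\Theta$ by the constant $\omega_n\kappa^{-n/2}$ for larger volumes. The function $\Theta$ is nondecreasing and is $C^1$ on $(0,\infty)$, where it satisfies
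\begin{equation}\label{Theta}
\Theta=\omega_n\Big(\kappa+\frac{(\Theta')^2}{n^2}\Big)^{-n/2}.
\end{equation}

The pole of $X$ does not contribute to perimeter. So by Lemma \ref{sym}, passing from a set in $X$ to the corresponding cap set does not increase perimeter, and it preserves the integral of every function of $r$.

We first show that minimizing cap sets are regular. Arguments of this kind for radial densities appear in \cite{MP,C}.

\begin{lemm}\label{reg}
Let $\eta$ be a smooth function of $r$ that vanishes near the pole. Suppose a bounded cap set $E$, of volume $v>0$, minimizes
\[
\Per(E)+\int_E\eta-\Psi(\Vol(E))
\]
among bounded sets, where $\Psi$ is $C^1$ near $v$. Then $\partial E$ is a closed embedded $C^2$ hypersurface with $H=\Psi'(v)-\eta$.
\end{lemm}

\begin{proof}
In the coordinate $|x|=\exp\int dr/f$, the metric of $X$ is $e^{2w}|dx|^2$ with $w\in C^{1,1}_{loc}$. Let $D_\varrho$ be a small Euclidean ball of radius $\varrho$. If $E\triangle E'\Subset D_\varrho$, minimality gives $\Per(E)\le\Per(E')+C\varrho^{n+1}$. Comparison with the set obtained by removing a ball gives $\Per(E;D_\varrho)\le C\varrho^n$. Since the weight $e^{nw}$ is Lipschitz, the Euclidean perimeter $\Per_0$ therefore satisfies
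\[
\Per_0(E;D_\varrho)\le\Per_0(E';D_\varrho)+C\varrho^{n+1}.
\]
The regularity theory for such almost minimizers \cite{T} (see also \cite{Ma}) gives the following facts.
\begin{itemize}
\item The support $\partial E$ of the perimeter measure is a $C^{1,1/2}$ hypersurface outside a closed singular set of dimension at most $n-7$.
\item Blow-ups of $E$ at boundary points are perimeter minimizing cones.
\item A point at which some blow-up is a half-space is regular.
\end{itemize}

The singular set is $O(n)$-invariant, and orbits off the axis have dimension $n-1$. So the singular set lies on the axis. A blow-up at a point of the axis is an $O(n)$-invariant minimizing cone, and for the same reason its boundary is smooth off the axis. There this boundary is a union of circular cones, each making a constant angle with the axis. Such a cone is minimal only when the angle is $\pi/2$. Hence the blow-up is a half-space, and there are no singular points.

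The first variation gives $H=\Psi'(v)-\eta$ in the weak sense. The Euclidean mean curvature equals $e^wH-n\,\partial_{\nu_0}w$, where $\nu_0$ is the Euclidean unit normal. This is H\"older continuous, so Schauder estimates show that $\partial E$ is $C^2$.
\end{proof}

\begin{prop}\label{CH}
Every bounded set $E\subset X$ satisfies
\[
\Per(E)\ge\Theta(\Vol(E)).
\]
If a cap set of positive volume attains equality, then its boundary is a connected hypersurface which attains equality in Lemma \ref{area}.
\end{prop}

\begin{proof}
Suppose a bounded set $E_0$ violates the inequality. Choose $\delta>0$ with $\Per(E_0)<\Theta(\Vol(E_0))-\delta$, and let $\Psi=(\Theta-\delta)_+$. By \eqref{Theta}, $\Psi$ has a finite Lipschitz constant $\Lambda$ on $[0,\infty)$. Choose a smooth nondecreasing function $\eta(r)\ge0$ which vanishes on a centered ball containing $E_0$ and equals $\Lambda$ for $r\ge t$, for some large $t$. Put
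\[
\mathcal F(E)=\Per(E)+\int_E\eta-\Psi(\Vol(E)).
\]

We claim that $\mathcal F$ has a minimizer among bounded sets. Passing to the cap set does not increase $\mathcal F$. Neither does intersecting a bounded cap set $E_m$ with $\{r<t\}$. Indeed, since $f$ is nondecreasing,
\[
\mathcal P_f[m]([t,\infty))\ge f(t)^n|Dm|([t,\infty))\ge f(t)^nm(t-),
\]
so the perimeter does not increase. The decrease of $\int_E\eta$ compensates for the change in $\Psi$. Compactness in $BV$ now gives a minimizer contained in $\{r\le t\}$, and we may take it to be a cap set $E$.

Let $v=\Vol(E)$. Since $\mathcal F(E)\le\mathcal F(E_0)<0$, we have $\Psi(v)>0$. Thus $v>0$, we have $\Psi=\Theta-\delta$ near $v$, and
\begin{equation}\label{contra}
\Per(E)<\Theta(v).
\end{equation}
By Lemma \ref{reg}, $\partial E$ is $C^2$ with $H=H_0-\eta$, where $H_0=\Theta'(v)$.

Let $r_+$ be the maximum of $r$ on $\overline E$. Because $E$ is a cap set, the point $p$ with $r=r_+$ and $\theta=0$ belongs to $\partial E$. At $p$ the boundary touches the sphere $\{r=r_+\}$ from inside. Therefore
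\[
H_0-\eta(r_+)=H(p)\ge nf'(r_+)/f(r_+)\ge0 .
\]
As $\eta$ is nonnegative and nondecreasing, $0\le H\le H_0$ on all of $\partial E$. Apply Lemma \ref{area} to the component $\Sigma$ through $p$. Together with \eqref{Theta}, it gives
\begin{equation}\label{chain0}
\Per(E)\ge\Area(\Sigma)\ge\omega_n\big(\kappa+H_0^2/n^2\big)^{-n/2}=\Theta(v).
\end{equation}
This contradicts \eqref{contra} and proves the inequality.

Finally, a cap set of positive volume that attains equality minimizes $\Per-\Theta(\Vol)$ among bounded sets. Lemma \ref{reg} applies with $\eta=0$ and $\Psi=\Theta$. So \eqref{chain0} holds again, now with equality throughout.
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{main2}}\label{proofs}
We prove a statement about a single level set. It requires no monotonicity of $\phi$ on the inner side.

\begin{prop}\label{slice}
Assume \eqref{cond}. Let $r_1\in(r_0,\bar r)$, and suppose $\phi'\ge0$ on $[r_1,\bar r]$. If $\Vol(\O)=\Vol(B(r_1))$, then $P(\O)\ge\Area(S(r_1))$. Equality implies (a) or (b) of Theorem \ref{main}.
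\end{prop}

\begin{proof}
We may assume $P(\O)<\infty$. Take $\kappa$, $\sigma$ and $a$ from \eqref{kappa} and \eqref{sigma}. Define
\[
f=\sigma\ \text{ on }[a,r_1],\qquad f=\phi\ \text{ on }[r_1,\bar r],
\]
and continue $f$ to $[\bar r,\infty)$ as a $C^1$ function by solving $f''=|\kappa|f$. On this last interval we have $f'\ge0$, $-f''/f\le\kappa$, and
\[
\big((f')^2+\kappa f^2\big)'=2ff'(|\kappa|+\kappa)\ge0 .
\]
Together with Lemma \ref{model}(ii), this shows that $f$ satisfies \eqref{X}. Let $X$ be the corresponding manifold.

Let $m(r)=|\O^r|/|\B|$ on $[r_0,\bar r]$. Set $m=0$ for $r>\bar r$ and, if $\phi(r_0)>0$, set $m=1$ for $r<r_0$. Let $E=E_m\subset X$, which involves only the values of $m$ on $(a,\infty)$. We compare $E$ with the ball $\{r<r_1\}\subset X$, whose volume is $v_1=\omega_n\int_a^{r_1}\sigma^n$. By Lemma \ref{model}(i),
\begin{align*}
\frac{\Vol(E)-v_1}{\omega_n}&=\int_{r_1}^{\bar r}\phi^nm-\int_{\max(a,r_0)}^{r_1}\sigma^n(1-m)\\
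&\ge\int_{r_1}^{\bar r}\phi^nm-\int_{r_0}^{r_1}\phi^n(1-m)=\frac{\Vol(\O)-\Vol(B(r_1))}{|\B|}=0 .
\end{align*}

Extend the measure $\mathcal P_f[m]$ by zero to $r\le a$. It is concentrated on $[r_0,\bar r]\cap(a,\infty)$, where $f\le\phi$. Hence $\mathcal P_f[m]\le\mathcal P_\phi[m]$ as measures. Lemma \ref{sym} and Proposition \ref{CH} now give
\begin{equation}\label{chain}
\begin{aligned}
\frac{\omega_n}{|\B|}P(\O)&\ge\omega_n\int d\mathcal P_\phi[m]\ge\omega_n\int d\mathcal P_f[m]=\Per(E)\\
&\ge\Theta(\Vol(E))\ge\Theta(v_1)=\omega_n\phi(r_1)^n .
\end{aligned}
\end{equation}
This is the required inequality.

Suppose that equality holds. By Proposition \ref{CH}, $\Sigma=\partial E$ is connected and attains equality in Lemma \ref{area}. Write $r(\Sigma)=[r_-,r_+]$. Equality in the first line of \eqref{chain} shows that $\mathcal P_\phi[m]=\mathcal P_f[m]$ as measures, and that the boundary of $\O$ lies over $[r_-,r_+]\subset[r_0,\bar r]$. In particular, $m=0$ for $r>r_+$, and $m$ is identically $0$ or identically $1$ for $r<r_-$.

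If $r_-=r_+$, it follows that $\O=B(r_+)$, and the volume constraint gives $r_+=r_1$.

Now let $r_-<r_+$. By Sard's theorem, $\Sigma$ crosses almost every level $r\in(r_-,r_+)$ transversally, so $0<m<1$ at these levels. Lemma \ref{sym}(i) shows that $\B$ is the unit sphere. Since $I(m)>0$ at these levels, the equality $\mathcal P_\phi[m]=\mathcal P_f[m]$ forces $\phi=f$ on $[r_-,r_+]$. By Lemma \ref{area}, $(\phi')^2-\phi\phi''=1$ there, and the slab $[r_-,r_+]\times\Sp^n$ is a spherical shell in the space form of curvature $\kappa$.

Transfer to this space form the parts of $E$ and of $\O$ that lie in the slab. If $m=1$ for $r<r_-$, add the inner ball of the shell to both. The resulting sets $E^\sharp$ and $\O^\sharp$ have the same volume and the same perimeter. The boundary of $E^\sharp$ is closed, connected and totally umbilical, so $E^\sharp$ is a geodesic ball. By the equality case of the isoperimetric inequality in space forms, $\O^\sharp$ is also a geodesic ball. This is (b).
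\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $r_1$ with $\Vol(B(r_1))=\Vol(\O)$. The cases $r_1=r_0$ and $r_1=\bar r$ are trivial. Otherwise, if $r_1\ge c$, apply Proposition \ref{slice}. If $r_1<c$, then $\phi(r_0)>0$. Replace $r$ by $-r$ and $\O$ by $\N\setminus\O$. This preserves \eqref{cond} and $P$, and Proposition \ref{slice} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The implication $(3)\Rightarrow(1)$ is Theorem \ref{main} on $[0,\bar r]$ with $\bar r$ large, and $(1)\Rightarrow(2)$ is immediate. For a first eigenfunction $u$ of $\Sp^n$, the second variation on $S(r)$ is
\begin{equation}\label{second}
\int_{S(r)}|\nabla u|^2-\big(|h|^2+\overline{Ric}(\nu,\nu)\big)u^2=\frac{n\big(1-(\phi')^2+\phi\phi''\big)}{\phi^2}\int_{S(r)}u^2,
\end{equation}
where $h$ is the second fundamental form. This gives $(2)\Rightarrow(3)$.

Formula \eqref{kprime} gives $(3)\Rightarrow(4)$. Conversely, (4) and \eqref{kprime} give (3) on the set $\{\phi'>0\}$. On the interior of $\{\phi'=0\}$, (3) is trivial. The union of these two sets is dense, so (3) holds everywhere.

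Finally, a strictly decreasing tangential curvature excludes case (b) of Theorem \ref{main}, again by \eqref{kprime}.
\end{proof}

\section{Conditions on the warping function $\phi$}\label{conditions}

\subsection{The upper bound}
Let $\B$ be the round sphere of curvature $K$. Formula \eqref{second} then holds with $K$ in place of $1$. So $S(r)$ is unstable wherever $(\phi')^2-\phi\phi''>K$, as observed in \cite{GLW,LW}. Over a round base and under \eqref{valley}, the upper bound in \eqref{cond} is therefore necessary and sufficient for \eqref{iso}.

\subsection{An interior maximum}
Let $\B=\Sp^n$, $K=1$, and $\phi(r)=(r-r^3)/2$ on $[\delta,1-\delta]$. Then
\[
(\phi')^2-\phi\phi''=\tfrac14(1+3r^4)\in[\tfrac14,1],
\]
so both \eqref{cond} and \eqref{lower} hold. For small $t>2\delta$, let
\[
\O=\big([\delta,2\delta]\cup[t,1-2\delta]\big)\times\Sp^n .
\]
As $\delta\to0$, we have $P(\O)\to\omega_n\phi(t)^n$ and $\xi(\Vol(\O))\to\omega_n\phi(1-\tau)^n$, where $\tau$ is defined by $\int_{1-\tau}^1\phi^n=\int_0^t\phi^n$. Since $\phi'(0)=1/2$ and $\phi'(1)=-1$, we get $\tau\sim2^{-n/(n+1)}t$ as $t\to0$. Hence
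\[
\frac{\phi(t)^n}{\phi(1-\tau)^n}\longrightarrow2^{-n/(n+1)}<1 .
\]
So \eqref{iso} fails when $t$, and then $\delta$, are small enough.

\subsection{Examples}
For a metric $ds^2/F(s)+s^2\tilde g$, the warping function $\phi=s$ is monotone and $(\phi')^2-\phi\phi''=F-sF'/2$. The Kottler metrics have $F=K+bs^2-2\mathfrak m s^{1-n}$ with $b\in\mathbb R$, so
\[
(\phi')^2-\phi\phi''=K-(n+1)\mathfrak m s^{1-n}.
\]
Theorem \ref{main} thus applies for every mass $\mathfrak m>0$, every $b$, and every base with $\widetilde{Ric}\ge(n-1)K\tilde g$. The level sets are then the only minimizers. This includes the region between the horizon and the photon sphere, where \eqref{lower} fails. For round bases, compare \cite{BM,CGGK}.

For a smooth metric with a pole, $1-(\phi')^2+\phi\phi''$ vanishes at the pole and has derivative $\phi^2(\phi''/\phi)'$. Theorem \ref{main2} therefore applies whenever $\phi'\ge0$ and the radial curvature $-\phi''/\phi$ is nonincreasing.

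Finally, the paraboloid $\{z=|x|^2\}\subset\mathbb R^{n+2}$ has tangential curvature $4/(1+4|x|^2)$, which is strictly decreasing. Its bounded isoperimetric regions are therefore exactly the balls about the vertex. This extends the theorem of Benjamini and Cao \cite{BC} on the two-dimensional paraboloid to all dimensions.

\end{document}
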